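\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title[Maps preserving common zeros]{A short proof of the Banach-Stone theorems for maps preserving common zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be realcompact spaces and let $E$ and $F$ be Hausdorff topological vector spaces. Leung and Tang proved that a linear bijection $T:C(X,E)\to C(Y,F)$ preserving common zeros has the form $Tf(y)=S_y(f(h(y)))$, where $h$ is a homeomorphism and each $S_y$ is a linear bijection. We give a short proof. It rests on one observation: given $x\in X$ and a continuous scalar function $\psi$ on $Y$, there is a function $g$ vanishing at $x$ such that $\psi$ is constant on the zero set of $Tg$. The same observation yields their theorems for spaces of differentiable functions and for almost normally multiplicative spaces, with no added hypotheses.
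\end{abstract}
\maketitle

\section{Introduction}

A compact Hausdorff space $X$ can be recovered from $C(X)$ by means of the norm (Banach \cite{B}, Stone \cite{St}), the multiplication (Gelfand and Kolmogorov \cite{GK}) or the order (Kaplansky \cite{K}). For vector-valued functions, further hypotheses are needed. Write $Z(f)$ for the set of zeros of $f$. Ercan and \"{O}nal \cite{EO} conjectured that, for compact $X$, $Y$ and Banach lattices $E$, $F$, a lattice isomorphism $T:C(X,E)\to C(Y,F)$ satisfying
\begin{equation}
Z(f)\neq\emptyset\iff Z(Tf)\neq\emptyset \tag{Z$_0$}
\end{equation}
forces $X$ and $Y$ to be homeomorphic and $E$ and $F$ to be lattice isomorphic. This was proved in \cite{CCW}, \cite{EO2} and \cite{LT}. The last of these papers removes the lattice structure altogether. A linear map $T$ \emph{preserves common zeros} if
\begin{equation}
\bigcap_{i=1}^{r}Z(f_i)\neq\emptyset\iff\bigcap_{i=1}^{r}Z(Tf_i)\neq\emptyset \tag{Z}
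\end{equation}
for every finite family $f_1,\dots,f_r$ in its domain.

\begin{thm}\label{main}
\emph{(Leung and Tang \cite[Theorem 10]{LT})} Let $X$, $Y$ be realcompact spaces and let $E$, $F$ be nonzero Hausdorff topological vector spaces. A linear bijection $T:C(X,E)\to C(Y,F)$ preserves common zeros if and only if there are a homeomorphism $h:Y\to X$ and linear bijections $S_y:E\to F$, $y\in Y$, such that
\begin{equation}\label{BS}
Tf(y)=S_y\bigl(f(h(y))\bigr)\quad\text{for all $f$ and all $y\in Y$.}
\end{equation}
\end{thm}

The proof in \cite{LT} constructs a homeomorphism from a dense subset of $\beta Y$ onto $X$, joins it to the corresponding map for $T^{-1}$, and then shows that the dense subset is $Y$. This takes five lemmas, two propositions and an intermediate theorem.

Short arguments are available in special cases. Chen, Chen and Wong \cite{CCW} treat lattice isomorphisms over compact spaces. Dubarbie \cite{Du} treats normed space valued functions on metric spaces, using functions that vanish at exactly one point; see \cite{HS} for related nonlinear results. Both \cite{CCW} and \cite{Du} begin by showing that the images of the functions vanishing at a given point have a common zero, but neither way of finding that zero applies to a general realcompact space. In another direction, Li and Wong \cite{LW1,LW2} obtained (\ref{BS}) from (Z$_0$) alone when the values are scalars or lie in locally convex spaces. Such maps are also studied in \cite{LT2}, through the theory of disjointness preservers.

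In this paper, we find the common zero directly. Let $\mathbf u$ be a nonzero constant function on $X$ and let $\psi$ be a scalar function on $Y$. The idea is to look at $T^{-1}(\psi\cdot T\mathbf u)$, where \cite[Proposition 9]{LT} looks at $T^{-1}(\psi\cdot\mathbf v)$ with $\mathbf v$ constant. A one-line computation shows that this function takes its values in a fixed line, and that $\psi$ is constant on a suitable zero set (Lemma \ref{key}). Realcompactness then supplies the common zero at once, before any homeomorphism has been constructed. The other ingredients are known. The compactness argument in (\ref{kappa}) and the device of subtracting a constant function are taken from \cite{LT}; the latter also appears in \cite{CCW}, where it is used to compare ranges of scalar functions. Proposition \ref{rep} is the familiar argument of \cite[\S2]{CCW} and \cite[\S3]{Du}, included for completeness.

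In \S2, we prove Lemma \ref{key} and Proposition \ref{rep}. We also obtain the general representation theorem \cite[Theorem 6]{LT}, which the later sections do not need. In \S3, Theorem \ref{main} is deduced in a few lines, followed by its lattice and $C^*$-algebra versions. In \S4, we prove the characterization for differentiable functions \cite[Theorem 16]{LT}. No result of the papers discussed above is used in the proofs. We do not revisit the automatic continuity results of \cite[\S5]{LT}. References to \cite{LT} follow the numbering of the arXiv version.

\section{Maps preserving common zeros}\label{general}

Throughout, $X$ and $Y$ are nonempty completely regular Hausdorff spaces, and $E$ and $F$ are nonzero Hausdorff topological vector spaces over $\K=\R$ or $\mathbb{C}$. A bar denotes closure in the Stone-\v{C}ech compactification. Each $\psi\in C(Y)=C(Y,\K)$ extends to a continuous map $\psi^*$ from $\beta Y$ into the one-point compactification of $\K$. The constant function with value $w$ is written $\mathbf w$. We recall that if $u\in E$ is nonzero, then the line $\K u$ is closed in $E$ and $t\mapsto tu$ is a homeomorphism of $\K$ onto it \cite[Chapter I, \S3]{S}.

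We work in the setting of \cite{LT}. A linear subspace $A(X)$ of $C(X)$ is \emph{almost normal} if, whenever $P,Q\subseteq X$ and $\overline P\cap\overline Q=\emptyset$, some member of $A(X)$ is $0$ on $P$ and $1$ on $Q$. A linear subspace $A(X,E)$ of $C(X,E)$ is \emph{almost normally multiplicative} if it contains the constants and is stable under multiplication by some almost normal $A(X)$. The basic example is $C(X,E)$, with $A(X)=C(X)$. Multiplying a nonzero constant by a member of $A(X)$, we see that
\begin{equation}
\begin{gathered}
\text{if $P$ is closed in $X$ and $x\in X\smallsetminus P$, then}\\
\text{some $f\in A(X,E)$ vanishes on $P$ but not at $x$.}
\end{gathered}\tag{R}
\end{equation}

In this section, $T:A(X,E)\to A(Y,F)$ is a linear bijection between two such spaces that preserves common zeros. These assumptions hold for $T^{-1}$ as well. Fix a nonzero vector $u\in E$, and for $x\in X$ and $y\in Y$ put
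\[
M_x=\{f\in A(X,E):f(x)=0\},\qquad N_y=\{g\in A(Y,F):g(y)=0\}.
\]

\begin{lem}\label{key}
Let $\psi\in A(Y)$. Then $T^{-1}(\psi\cdot T\mathbf u)=\tilde\psi\cdot\mathbf u$ for some $\tilde\psi\in C(X)$. For each $x\in X$, there is $g\in M_x$ such that $\psi$ has the constant value $\tilde\psi(x)$ on $Z(Tg)$.
\end{lem}

\begin{proof}
Let $f=T^{-1}(\psi\cdot T\mathbf u)$. Given $x\in X$, set $w=f(x)$ and $g=f-\mathbf w\in M_x$. By (Z), the set $Z(Tg)$ is nonempty. For any point $y$ in it,
\[
0=Tg(y)=\psi(y)\,(T\mathbf u)(y)-(T\mathbf w)(y)=\bigl(T(\psi(y)\mathbf u-\mathbf w)\bigr)(y).
\]
By (Z) again, the \emph{constant} function $\psi(y)\mathbf u-\mathbf w$ has a zero, and so $f(x)=\psi(y)u$. Hence $f(x)=\tilde\psi(x)u$ for a unique scalar $\tilde\psi(x)$, and $\psi=\tilde\psi(x)$ on $Z(Tg)$. Since $f$ is continuous, so is $\tilde\psi$.
\end{proof}

For each $x\in X$, the sets $Z(Tf)$, $f\in M_x$, have the finite intersection property by (Z). As $\beta Y$ is compact, we may choose a point
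\begin{equation}\label{kappa}
\kappa(x)\in\bigcap_{f\in M_x}\overline{Z(Tf)}.
\end{equation}
Lemma \ref{key} and the continuity of $\psi^*$ give
\begin{equation}\label{finite}
\psi^*(\kappa(x))=\tilde\psi(x)\in\K\quad\text{for all }\psi\in A(Y).
\end{equation}

\begin{prop}\label{rep}
Suppose that there are maps $k:X\to Y$ and $h:Y\to X$ with $TM_x\subseteq N_{k(x)}$ and $T^{-1}N_y\subseteq M_{h(y)}$ for all $x$ and $y$. Then $h$ is a homeomorphism with inverse $k$, the formula $S_yw=(T\mathbf w)(y)$ defines linear bijections $S_y:E\to F$, and (\ref{BS}) holds.
\end{prop}

\begin{proof}
We have $M_x\subseteq T^{-1}N_{k(x)}\subseteq M_{h(k(x))}$, so $h(k(x))=x$ by (R). Likewise $k(h(y))=y$. It follows that $TM_{h(y)}=N_y$ for all $y$, that is, $h(Z(Tf))=Z(f)$ for all $f$. By (R), the sets $Z(Tf)$ and $Z(f)$ form bases for the closed sets of $Y$ and $X$ respectively. Thus $h$ is a homeomorphism.

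If $w=f(h(y))$, then $f-\mathbf w\in M_{h(y)}$, so $Tf(y)=S_yw$. This is (\ref{BS}). The linear map $S_y$ is injective because $S_yw=0$ implies $\mathbf w\in M_{h(y)}$. It is surjective by (\ref{BS}) applied to $T^{-1}\mathbf v$, $v\in F$.
\end{proof}

The reader who is interested only in Theorem \ref{main} may now turn to \S\ref{continuous}. We close this section by describing $T$ without further assumptions. Since $E$ is completely regular, every $f\in C(X,E)$ has a continuous extension $f^\beta:\beta X\to\beta E$.

\begin{thm}\label{beta}
There is a homeomorphism $H:\beta Y\to\beta X$ that carries $\overline{Z(Tf)}$ onto $\overline{Z(f)}$ for every $f\in A(X,E)$. Moreover, for $f\in A(X,E)$ and $g\in A(Y,F)$,
\begin{align*}
(Tf)^\beta(y)&=(T\mathbf w)^\beta(y), & w&=f(H(y)), & y&\in H^{-1}(X),\\
(T^{-1}g)^\beta(x)&=(T^{-1}\mathbf v)^\beta(x), & v&=g(H^{-1}(x)), & x&\in H(Y).
\end{align*}
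\end{thm}

\begin{proof}
Distinct points $a,b\in\beta Y$ have open neighborhoods with disjoint closures. Applying almost normality to their traces on $Y$, we get $\psi\in A(Y)$ with $\psi^*(a)=0$ and $\psi^*(b)=1$. So the maps $\psi^*$, $\psi\in A(Y)$, separate the points of the compact space $\beta Y$, and therefore generate its topology. By (\ref{finite}), $\kappa$ is continuous. Let $K:\beta X\to\beta Y$ be its continuous extension, and let $H:\beta Y\to\beta X$ be obtained in the same way from $T^{-1}$. By (\ref{kappa}) and continuity,
\begin{equation}\label{inclusions}
K\bigl(\overline{Z(f)}\bigr)\subseteq\overline{Z(Tf)}\quad\text{and}\quad
H\bigl(\overline{Z(Tf)}\bigr)\subseteq\overline{Z(f)}
\end{equation}
for all $f\in A(X,E)$.

Let $x\in X$, and suppose that $\varphi\in A(X)$ vanishes at $x$. Taking $f=\varphi\cdot\mathbf u$ in (\ref{inclusions}) shows that $H(K(x))\in\overline{Z(\varphi)}$, so $\varphi^*(H(K(x)))=0$. The separation property above, applied in $\beta X$, forces $H(K(x))=x$. By density, $H\circ K$ is the identity, and by symmetry so is $K\circ H$. Thus $H$ is a homeomorphism and the inclusions (\ref{inclusions}) are equalities.

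Finally, if $H(y)\in X$ and $w=f(H(y))$, then $H(y)\in Z(f-\mathbf w)$. Hence $y$ is in the closure of the set where $Tf=T\mathbf w$, which gives the first formula. The second is symmetric.
\end{proof}

The sets $Z=H^{-1}(X)$ and $W=H(Y)$ are dense in $\beta Y$ and $\beta X$. The maps $h=H|_Z:Z\to X$, $k=H^{-1}|_W:W\to Y$ and $h\cup k^{-1}=H|_{Z\cup Y}:Z\cup Y\to X\cup W$ are homeomorphisms. Together with the two formulas, this is the statement of \cite[Theorem 6]{LT}.

\section{Spaces of continuous functions}\label{continuous}

We now take $A(X,E)=C(X,E)$ and $A(Y,F)=C(Y,F)$, with $A(X)=C(X)$ and $A(Y)=C(Y)$. Recall that $Y$ is \emph{realcompact} if every point of $\beta Y$ at which $\psi^*$ is finite for all real-valued $\psi\in C(Y)$ belongs to $Y$ \cite[Chapter 8]{GJ}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $T$ preserves common zeros, and let $x\in X$. By (\ref{finite}) and realcompactness, $\kappa(x)\in Y$. Each $Z(Tf)$ is closed in $Y$, so (\ref{kappa}) says that $TM_x\subseteq N_{\kappa(x)}$. The same reasoning applies to $T^{-1}$, and Proposition \ref{rep} gives the representation. Conversely, (\ref{BS}) implies that $Z(Tf)=h^{-1}(Z(f))$ for all $f$, and (Z) follows.
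\end{proof}

The conjecture of Ercan and \"{O}nal and its $C^*$-algebra analogue follow by the reduction used in \cite[Theorems 11 and 12]{LT}.

\begin{thm}\label{lattice}
Let $X$ and $Y$ be realcompact, and let $E$ and $F$ be Hausdorff topological vector lattices (respectively, $C^*$-algebras). If $T:C(X,E)\to C(Y,F)$ is a vector lattice isomorphism (respectively, $*$-isomorphism) satisfying \emph{(Z$_0$)}, then (\ref{BS}) holds with a homeomorphism $h$ and vector lattice isomorphisms (respectively, $*$-isomorphisms) $S_y$.
\end{thm}

\begin{proof}
Given $f_1,\dots,f_r$, let $f=\sum|f_i|$ (respectively, $f=\sum f_i^*f_i$). Then $Z(f)=\bigcap Z(f_i)$ and $Z(Tf)=\bigcap Z(Tf_i)$. So (Z$_0$) implies (Z), and Theorem \ref{main} applies. The bijection $S_y$ is the composite of $w\mapsto\mathbf w$, $T$ and evaluation at $y$, each of which preserves the operations in question.
\end{proof}

\section{Spaces of differentiable functions}

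Let $X\subseteq\R^p$ and $Y\subseteq\R^q$ be nonempty open sets, where $p,q\in\N$, and let $m,n\in\N\cup\{0,\infty\}$. The space $C^m(X,E)$ consists of the functions whose partial derivatives of all finite orders not exceeding $m$ exist and are continuous. By the product rule and the smooth form of Urysohn's lemma, it is almost normally multiplicative, with $A(X)=C^m(X)$.

If $u\in E$ is nonzero and $\varphi$ is a scalar function on $X$, then
\begin{equation}\label{line}
\varphi\cdot\mathbf u\in C^m(X,E)\implies\varphi\in C^m(X).
\end{equation}
Indeed, the difference quotients of $\varphi\cdot\mathbf u$ lie in the closed line $\K u$. Hence so do its partial derivatives of every order, and $\K u$ is linearly homeomorphic to $\K$. Since Lemma \ref{key} produces functions of exactly this form, we can avoid dividing one vector-valued function by another, as is done in \cite[Lemmas 14 and 15]{LT}.

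\begin{thm}\label{smooth}
Let $T:C^m(X,E)\to C^n(Y,F)$ be a linear bijection that preserves common zeros. Then $p=q$, $m=n$, and (\ref{BS}) holds with a $C^n$-diffeomorphism $h:Y\to X$ and linear bijections $S_y:E\to F$. Conversely, every linear bijection of this form preserves common zeros.
\end{thm}

\begin{proof}
Fix $x\in X$. Applying Lemma \ref{key} to the coordinate functions of $Y$, we obtain $g_1,\dots,g_q\in M_x$ such that all the coordinates are constant on $D=\bigcap_jZ(Tg_j)$. Thus $D$ has at most one point. By (Z), $D$ meets $Z(Tf)$ for every $f\in M_x$. So $D$ consists of a single point $k(x)$, and $TM_x\subseteq N_{k(x)}$. The same holds for $T^{-1}$, and Proposition \ref{rep} yields (\ref{BS}) with a homeomorphism $h=k^{-1}$. Homeomorphic nonempty open subsets of Euclidean spaces have the same dimension, by invariance of domain \cite[Chapter XVII]{D}. Hence $p=q$.

Let $\psi\in C^n(Y)$. Since $k(x)\in Z(Tg)$ for all $g\in M_x$, Lemma \ref{key} gives $\tilde\psi=\psi\circ h^{-1}$ and $\tilde\psi\cdot\mathbf u\in C^m(X,E)$. By (\ref{line}) and symmetry,
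\[
\psi\in C^n(Y)\implies\psi\circ h^{-1}\in C^m(X),\qquad
\varphi\in C^m(X)\implies\varphi\circ h\in C^n(Y).
\]
Taking coordinate functions, we see that $h^{-1}$ is of class $C^m$ and $h$ is of class $C^n$.

We finish as in \cite{LT}. If $\psi\in C^m(Y)$, then $\psi\circ h^{-1}\in C^m(X)$ by the chain rule, and so $\psi=(\psi\circ h^{-1})\circ h\in C^n(Y)$. Thus $C^m(Y)\subseteq C^n(Y)$, which means that $m\geq n$. Symmetrically, $n\geq m$. The converse is proved as in Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} S. Banach, \emph{Th\'eorie des op\'erations lin\'eaires}, Warszawa, 1932.

\bibitem{CCW} J. X. Chen, Z. L. Chen and N.-C. Wong, A Banach-Stone theorem for Riesz isomorphisms of Banach lattices, \emph{Proc. Amer. Math. Soc.} \textbf{136} (2008), 3869--3874.

\bibitem{Du} L. Dubarbie, Maps preserving common zeros between subspaces of vector-valued continuous functions, \emph{Positivity} \textbf{14} (2010); arXiv:0910.2358.

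\bibitem{D} J. Dugundji, \emph{Topology}, Allyn and Bacon, Boston, 1966.

\bibitem{EO} Z. Ercan and S. \"{O}nal, Banach-Stone theorem for Banach lattice valued continuous functions, \emph{Proc. Amer. Math. Soc.} \textbf{135} (2007), 2827--2829.

\bibitem{EO2} Z. Ercan and S. \"{O}nal, The Banach-Stone theorem revisited, \emph{Topology Appl.} \textbf{155} (2008), 1800--1803.

\bibitem{GK} I. Gelfand and A. Kolmogorov, On rings of continuous functions on topological spaces, \emph{Dokl. Akad. Nauk SSSR} \textbf{22} (1939), 11--15.

\bibitem{GJ} L. Gillman and M. Jerison, \emph{Rings of Continuous Functions}, Van Nostrand, Princeton, 1960.

\bibitem{HS} M. Hosseini and F. Sady, Common zeros preserving maps on vector-valued function spaces and Banach modules, \emph{Publ. Mat.} \textbf{60} (2016), 565--582.

\bibitem{K} I. Kaplansky, Lattices of continuous functions, \emph{Bull. Amer. Math. Soc.} \textbf{53} (1947), 617--623.

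\bibitem{LT} D. H. Leung and W.-K. Tang, Banach-Stone theorems for maps preserving common zeros, \emph{Positivity} \textbf{14} (2010); arXiv:0906.0219.

\bibitem{LT2} D. H. Leung and W.-K. Tang, Banach-Stone theorems for disjointness preserving relations, manuscript available at \texttt{personal.ntu.edu.sg/weekeetang}.

\bibitem{LW1} L. Li and N.-C. Wong, Banach-Stone theorems for vector valued functions on completely regular spaces, \emph{J. Math. Anal. Appl.} \textbf{395} (2012), 265--274.

\bibitem{LW2} L. Li and N.-C. Wong, Kaplansky theorem for completely regular spaces, \emph{Proc. Amer. Math. Soc.} \textbf{142} (2014), 1381--1389.

\bibitem{S} H. H. Schaefer, \emph{Topological Vector Spaces}, Springer-Verlag, New York, 1971.

\bibitem{St} M. H. Stone, Applications of the theory of Boolean rings to general topology, \emph{Trans. Amer. Math. Soc.} \textbf{41} (1937), 375--481.

\end{thebibliography}

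\end{document}
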